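\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.5in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\IFS}{IFS}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Approximation by robustly minimal IFSs]
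{Approximation by robustly minimal iterated function systems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which iterated function systems (IFSs) of $C^r$-diffeomorphisms of a closed manifold, $1\le r\le\infty$, are limits of $C^1$-robustly minimal ones. We prove that, once each generator is listed a bounded number of times, a trapping region is the only obstruction. In dimension at least two the approximating systems are also robustly ergodic, and for this the repetition cannot be avoided. The proof rests on a new kind of blender, which contracts volume but need not contract distances.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about finitely generated actions is to decide when the density of all orbits can be made stable under perturbation. We consider it on a closed connected Riemannian manifold $M$ of dimension $d$. A tuple $\Phi=(f_1,\dots,f_k)$ of diffeomorphisms of $M$ generates a semigroup $\IFS(\Phi)$, whose action is called an iterated function system (IFS). A set $K$ is \emph{forward invariant} if $f_i(K)\subset K$ for all $i$. The IFS is \emph{(forward) minimal} if $\emptyset$ and $M$ are the only closed forward invariant sets, that is, if all its orbits are dense. It is \emph{backward minimal} if the inverses of the generators define a minimal IFS. It is \emph{ergodic} if each forward invariant Borel set has zero or full volume; the volume is not assumed to be preserved. A \emph{(hyperbolic) periodic point} is a (hyperbolic) fixed point of some element of the semigroup. A property is \emph{$C^1$-robust} if it holds on a neighborhood of the tuple in $\Diff^1(M)^k$.

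Each sequence $\omega\in\{1,\dots,k\}^{\mathbb N}$ determines an \emph{orbital branch} $f^n_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1}$ and \emph{fiberwise orbits} $\{f^n_\omega(x):n\ge1\}$. In a minimal IFS, the fiberwise orbit of any given point is almost surely dense \cite{BV}. For forward and backward minimal IFSs of orientation-preserving circle homeomorphisms, Barrientos, Fakhari and Sarizadeh \cite{BFS} showed that almost surely all fiberwise orbits are dense at once (see also \cite{BGMS}). Extending the examples of \cite{GI}, they also proved that a circle IFS with $k\ge2$ containing a map with irrational rotation number is a $C^1$-limit of robustly minimal ones. They then asked whether \emph{every} minimal IFS of $C^1$-diffeomorphisms is such a limit.

On the circle the picture is now clear. Kleptsyn, Kudryashov and Okunev \cite{KKO} proved that, in a $C^r$-open and dense set of orientation-preserving IFSs, each system either has a trapping region or is robustly forward and backward minimal. Here a \emph{trapping region} is an open set $T\neq\emptyset,M$ with $f_i(\overline T)\subset T$ for all $i$. Having one is a $C^0$-open condition which excludes minimality. In higher dimension, every manifold carries robustly minimal examples \cite{HN,BFMS}, and examples which are stably ergodic among $C^{1+\alpha}$ maps \cite{FNR}. We know of no general approximation theorem there.

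There is a serious obstacle to such a theorem. The robust examples above all use elements of the semigroup that contract a ball, in the spirit of the blenders of Bonatti and D\'iaz \cite{BD}. If the generators are close to an Anosov diffeomorphism, no such element exists, and none can be created by a perturbation. In this regime the density of orbits has been approached through measure rigidity. This shows that orbits are finite or dense for certain $C^2$ actions on surfaces, which preserve area or have controlled dissipation \cite{BRH,Ch,BLOR,BLOR2}. These results do not cover $C^1$ perturbations.

Our main result needs no assumption on the dimension, the hyperbolicity or the dissipation. Put $L(\Phi)=\max_i\|Df_i^{\pm1}\|_\infty$, and let $\Phi^{[N]}$ be the $kN$-tuple in which each generator of $\Phi$ is listed $N$ times. Of course, $\Phi^{[N]}$ and $\Phi$ generate the same IFS.

\begin{mainthm}\label{thmA}
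There is $C=C(M)>0$ with the following property. Let $1\le r\le\infty$ and $k\ge1$, and suppose that $\Phi\in\Diff^r(M)^k$ is minimal, or merely has no trapping region. If $N\ge C\,L(\Phi)^C$, then every $C^r$-neighborhood of $\Phi^{[N]}$ contains a tuple for which the following hold $C^1$-robustly:
\begin{itemize}
\item \emph{minimality}: the IFS is forward and backward minimal;
\item \emph{ergodicity}: if $d\ge2$, the IFS is ergodic;
\item \emph{density of periodic points}: the hyperbolic periodic points are dense in $M$.
\end{itemize}
\end{mainthm}

Observe that $N$ does not depend on $r$ or on the neighborhood. Thus every minimal IFS has a generating tuple which is a $C^r$-limit of $C^1$-robustly minimal tuples. In this sense the question of \cite{BFS} has a positive answer in every dimension and every regularity. The next result shows that the repetition in Theorem~\ref{thmA} is necessary, and that the polynomial growth of $N$ is the right one.

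\begin{mainthm}\label{thmB}
There are a mixing Anosov diffeomorphism $f$ of $\mathbb T^2$ and $c>0$ such that, for all large $n$ and all $N\le L(f^n)^c$, no $N$-tuple sufficiently $C^1$-close to $(f^n,\dots,f^n)$ is ergodic.
\end{mainthm}

Repetitions become invisible if the generators are regarded as a set. This gives a version of the dichotomy of \cite{KKO} on every manifold.

\begin{maincor}
Endow the non-empty finite subsets of $\Diff^r(M)$ with the Hausdorff topology. A set lies in the closure of the interior of the forward and backward minimal ones if and only if it has no trapping region.
\end{maincor}

\begin{proof}
A finite set close to the set of entries of a tuple $\Psi$ contains the entries of a tuple close to $\Psi$, and adding generators preserves minimality. So Theorem~\ref{thmA} gives one implication. The other follows from the persistence of trapping regions.
\end{proof}

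Taking $k=1$, we find robustly minimal semigroups near any transitive Anosov diffeomorphism. By the cone criterion, all their elements are Anosov. We also find that the theorem of \cite{BFS} on orbital branches fails robustly outside the circle.

\begin{maincor}
If $d\ge2$, there is a non-empty $C^1$-open set of forward and backward minimal IFSs on $M$ for which every orbital branch has a non-dense fiberwise orbit.
\end{maincor}

\begin{proof}
Let $f$ be a volume-preserving diffeomorphism with a hyperbolic fixed point $p$. It has no trapping region, so Theorem~\ref{thmA} applies to it. The operator $(v_j)\mapsto(v_{j+1}-Df(p)v_j)$ is invertible on $\ell^\infty(\Z,T_pM)$. By the contraction principle, any sequence of maps $C^1$-close to $f$ has an orbit which stays in a fixed small ball around $p$.
\end{proof}

We do not settle the strict form of the question of \cite{BFS}, in which the tuple may not be lengthened: if $k\ge2$, $d\ge 2$ and only minimality is required, can one take $N=1$? By Theorem~\ref{thmB}, a general mechanism for this could not produce ergodicity, as ours does.

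Section~\ref{s:2} constructs the local mechanism. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{s:3} and~\ref{s:4}.

\section{A blender without contraction}\label{s:2}

We first fix some notation. Let $Q_s=(-s,s)^d$, let $B$ be the open unit ball of $\R^d$, and let $|E|$ be the Lebesgue measure of $E$. We write $Jh=|\det Dh|$, and $h_*w=(w/Jh)\circ h^{-1}$ for the push-forward of a density $w$.

Let $\cS\subset \mathrm{GL}(d,\R)$ be finite and put $\Lambda=\max_{S\in\cS}\|S^{\pm1}\|$. Denote by $\cG(\cS)$ the family of affine maps
$$
g(x)=S(x-a)+b,\qquad S\in\cS,\quad a,b\in\Z^d,\quad |a|_\infty,|b|_\infty\le 6d\Lambda,
$$
indexed by $(S,a,b)$, and by $\cG_S$ the subfamily with a given $S$. An \emph{$\varepsilon$-perturbation} of $\cG(\cS)$ is a family of $C^1$-diffeomorphisms $\tilde g$ of $\R^d$ with $\|\tilde g-g\|_{C^1}<\varepsilon$. A set $K\subset Q_4$ is \emph{invariant} if $\tilde g(K)\cap Q_4\subset K$ for all $g$. In that case $Q_4\setminus K$ is invariant for the inverses, which form an $O(\varepsilon)$-perturbation of $\cG(\cS^{-1})$.

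We always take $\varepsilon<1/2$ so small that the maps $\tilde g^{\pm1}$ are $2\Lambda$-Lipschitz. Choosing $a=0$ and $b$ nearest to $-Sx$, we see that
\begin{equation}\label{eq:cover}
\text{for all $x\in Q_4$ and $S\in\cS$ there is $g\in\cG_S$ with $\tilde g(x)\in Q_1$.}
\end{equation}

We call $\cS$ \emph{admissible} if $\cS=P\cD$, where the matrix $P$ and the finite set $\cD$ satisfy:
\begin{itemize}
\item[(A1)] $|\det P|<1$;
\item[(A2)] for some irrational $\tau\in(0,1)$, the set $\cD$ contains $I$, $(1+\tau)I$ and all the elementary matrices $I+\tau E_{ij}$ with $i\ne j$;
\item[(A3)] there is $\rho\in(0,1)$ such that, whenever $\|X-I\|\le\rho$, some $D\in\cD$ satisfies $\|PDXP^{-1}-I\|\le\rho$.
\end{itemize}
Iterating (A3), for any $X$ with $\|X-I\|\le\rho$ and any $t\ge1$ we find $S_1,\dots,S_t\in\cS$ with
\begin{equation}\label{eq:track}
S_t\cdots S_1=X_tP^tX^{-1},\qquad \|X_t-I\|\le\rho .
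\end{equation}

\begin{theorem}\label{thm:blender}
If $\cS$ is admissible and $\varepsilon$ is small, then for every $\varepsilon$-perturbation of $\cG(\cS)$:
\begin{itemize}
\item[(i)] every non-empty invariant set which is closed in $Q_4$ contains $Q_1$;
\item[(ii)] if $d\ge2$, every invariant Borel set has zero or full measure in $Q_1$.
\end{itemize}
\end{theorem}

The theorem follows from two estimates. The first is a weak Harnack inequality, which will force a closed invariant set of measure zero to have a definite codimension. The second says that the codimension is arbitrarily small. Write $\bar u$ for the mean of $u$ over $Q_1$.

\begin{proposition}\label{pro:harnack}
Let $d\ge2$, and assume that $\cS$ or $\cS^{-1}$ is admissible. There are $\varepsilon,\kappa\in(0,1)$ such that the following holds for every $\varepsilon$-perturbation of $\cG(\cS)$. If $u\ge0$ is a bounded Borel function on $Q_3$ and
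\begin{equation}\label{eq:mono}
u(\tilde g(x))\ge(1-\kappa)u(x)\quad\text{whenever }x,\ \tilde g(x)\in Q_3,
\end{equation}
then $u\ge\bar u/2$ on a subset of $Q_1$ of measure greater than $|Q_1|/2$.
\end{proposition}

\begin{proposition}\label{pro:dim}
Let $d\ge2$, let $\cS$ be admissible and let $\alpha>0$. If $\varepsilon$ is small, every non-empty invariant set $K$ of an $\varepsilon$-perturbation of $\cG(\cS)$ satisfies
$$
\limsup_{\delta\to0}\ \delta^{-\alpha}\,|Q_1\cap(K+\delta B)|=\infty .
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:blender}]
Assume first that $d\ge2$. Take $\kappa$ from Proposition~\ref{pro:harnack} and $\alpha>0$ with $(2\Lambda)^{-\alpha}\ge1-\kappa$. Let $\varepsilon$ be so small that Proposition~\ref{pro:harnack} applies to the perturbation and to its inverse, and that Proposition~\ref{pro:dim} applies with this $\alpha$.

The indicator function of an invariant Borel set $K$ satisfies~\eqref{eq:mono}. So $|K\cap Q_1|$ is zero or greater than $|Q_1|/2$. Using the inverses, the same holds for $|Q_1\setminus K|$. This proves (ii).

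To prove (i), it now suffices to exclude that $|K\cap Q_1|=0$. Suppose that this happens, and put $\Delta(x)=\min\{1,\dist(x,K)\}$. If $x,\tilde g(x)\in Q_3$, then
$$
\Delta(\tilde g(x))\le2\Lambda\Delta(x).
$$
Indeed, any $z\in K$ with $|z-x|<1/(2\Lambda)$ is sent into $Q_4$, and hence into $K$. Therefore $u_\delta=(\Delta+\delta)^{-\alpha}$ satisfies~\eqref{eq:mono} for every $\delta>0$. As $K$ is closed and null in $Q_1$, there is $s>0$ such that $\Delta\ge s$ on more than half of $Q_1$. Proposition~\ref{pro:harnack} then gives $\bar u_\delta\le2s^{-\alpha}$ for every $\delta$. Since $u_\delta\ge(2\delta)^{-\alpha}$ on $K+\delta B$, we get $|Q_1\cap(K+\delta B)|=O(\delta^\alpha)$. This contradicts Proposition~\ref{pro:dim}.

If $d=1$, the maps $\tilde g$ with $g\in\cG_P$ are contractions and the classical argument applies. By~\eqref{eq:cover} there is $z\in K\cap Q_1$. By~\eqref{eq:cover} for the inverses, any $y\in Q_1$ has arbitrarily long backward itineraries in $Q_1$ under these contractions. The corresponding compositions keep $z$ inside $Q_3$ and bring it arbitrarily close to $y$. So $y\in K$.
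\end{proof}

Both propositions use weights under which the unperturbed family preserves a density. We obtain them from a device familiar in tiling problems \cite{KW}: a convolution tiles with every lattice with which one of its factors tiles. Let $\psi(x)=\prod_i\frac14(2-|x_i|)_+$. This function is positive exactly on $Q_2$ and satisfies $\sum_{a\in\Z^d}\psi(x+a)=1$, so that $\int\psi=1$. Put
$$
\chi_S(v)=\int\psi(v-S^{-1}y)\psi(y)\,dy,
\qquad\text{so that}\qquad
S_*\chi_S(z)=\int\psi(x)\psi(z-Sx)\,dx .
$$
The integer translates of $\chi_S$ add up to $1$, and so do those of $S_*\chi_S$. Moreover, $\chi_S$ is positive exactly on $Q_2+S^{-1}Q_2$. For $g(x)=S(x-a)+b$ define
$$
p_g(x)=\chi_S(x-a)\,\psi(g(x)),\qquad w_g=\psi\,p_g .
$$
If $p_g$ does not vanish identically on $\overline{Q}_2$, then $|a|_\infty,|b|_\infty\le4+2\sqrt d\Lambda$, and so $g\in\cG_S$. Also,
$$
g_*w_g(y)=\psi\big(S^{-1}(y-b)+a\big)\,S_*\chi_S(y-b)\,\psi(y).
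$$
Summing over $a$ and $b$, we get for each $S\in\cS$
\begin{equation}\label{eq:balance}
\sum_{g\in\cG_S}w_g=\psi=\sum_{g\in\cG_S}g_*w_g .
\end{equation}

The proof of Proposition~\ref{pro:harnack} studies the directions in which an almost invariant function oscillates. That the action on cotangent directions governs high frequencies is also the principle behind the spectral gap of \cite{DD} for smooth conservative systems. We use the following compactness result, due also to G\'erard \cite{Ge}. For $h\in L^2(\R^d)$ and a continuous real function $m$ on the projective space $\mathbb P^{d-1}$, put $H_m(h)=\int m([\xi])\,|\hat h(\xi)|^2d\xi$, where the Fourier transform is unitary.

\begin{theorem}[Tartar \cite{Ta}]\label{thm:tartar}
Let $v_n\to0$ weakly in $L^2(\R^d)$. There is a non-negative Radon measure $\mu$ on $\R^d\times\mathbb P^{d-1}$ such that, along a subsequence,
$$
H_m(\phi v_n)\to\int|\phi(x)|^2m(\xi)\,d\mu(x,\xi)
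\quad\text{for all $\phi\in C_c(\R^d)$ and $m\in C(\mathbb P^{d-1})$.}
$$
\end{theorem}

The next lemma is what allows us to work in class $C^1$. Its proof uses the invariance of exact forms, as in the Hodge theory of Lipschitz manifolds \cite{Te}.

\begin{lemma}\label{lem:hodge}
Let $h_n$ be bounded in $L^2(\R^d)$, and let $\phi_n$ be $C^1$-diffeomorphisms of $\R^d$ with $\|D\phi_n-I\|_\infty\to0$. Then $H_m(h_n\circ\phi_n)-H_m(h_n)\to0$ for every $m$.
\end{lemma}

\begin{proof}
Let $U_nh=(J\phi_n)^{1/2}\,h\circ\phi_n$. This operator is unitary, and $\|U_nh_n-h_n\circ\phi_n\|_2\to0$. So it suffices to show that the commutator of $U_n$ with the Fourier multiplier $m$ tends to zero in norm.

Let $U_n$ act componentwise on $L^2$ vector fields. Let $\Pi$ be the orthogonal projection onto the closure of $\{\nabla h:h\in C^1_c\}$. It is the Fourier multiplier with entries $\xi_i\xi_j/|\xi|^2$. The operator $Y\mapsto D\phi_n^{T}(Y\circ\phi_n)$ preserves the range of $\Pi$, and its distance to $U_n$ tends to zero. Hence $\|(I-\Pi)U_n\Pi\|\to0$. Applying this to $\phi_n^{-1}$ and taking adjoints gives $\|\Pi U_n(I-\Pi)\|\to0$. Thus $\|\Pi U_n-U_n\Pi\|\to0$, which is the required statement for $m=\xi_i\xi_j/|\xi|^2$. These functions separate the points of $\mathbb P^{d-1}$, and the functions $m$ for which the commutator tends to zero form a closed unital algebra. The Stone--Weierstrass theorem finishes the proof.
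\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:harnack}]
We use two consequences of (A2), both of which pass from $\cS$ to $\cS^{-1}$:
\begin{itemize}
\item[(a)] $\cS$ contains two matrices $S$ and $\theta S$, with $\theta\in(1,2)$ irrational;
\item[(b)] no probability measure on $\mathbb P^{d-1}$ is invariant under all the transposes $S^T$, $S\in\cS$.
\end{itemize}
To check (b), note that such a measure would be invariant under each $I+\tau E_{ij}$ with $i\neq j$. By Poincar\'e recurrence it would be carried by $\{\xi_j=0\}$ for every $j$, which is impossible.

Suppose that the proposition fails. Then there are perturbations $\tilde g_n\to g$, numbers $\kappa_n\to0$ and functions $u_n$ which satisfy~\eqref{eq:mono} but not the conclusion. In particular $\bar u_n>0$. Extend $u_n$ by zero and normalize it so that $\|u_n\|_2=1$. By~\eqref{eq:cover} and~\eqref{eq:mono}, the norms $\|u_n\|_{L^2(Q_1)}$ are bounded away from zero. Passing to a subsequence, $u_n$ converges weakly to some $u\ge0$.

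If $s\ge s'\ge0$, then $(s-s')^2\le s^2-s'^2$. For large $n$, \eqref{eq:mono} applies on the support of $w_g$. Hence
$$
\sum_{g\in\cG_S}\int w_g\big(u_n\circ\tilde g_n-(1-\kappa_n)u_n\big)^2
\le\int\Big(\sum_{g\in\cG_S}(\tilde g_n)_*w_g-(1-\kappa_n)^2\psi\Big)u_n^2 .
$$
By~\eqref{eq:balance}, the bracket on the right tends to zero uniformly. So for every $g$,
\begin{equation}\label{eq:almost}
\int w_g\,(u_n\circ\tilde g_n-u_n)^2\to0 .
\end{equation}
Since $u_n\circ\tilde g_n\to u\circ g$ weakly, it follows that
\begin{equation}\label{eq:inv}
u\circ g=u\quad\text{almost everywhere on }\{w_g>0\}.
\end{equation}

\begin{claim}\label{clm1}
The function $u$ is almost everywhere constant on $Q_2$.
\end{claim}

\begin{claim}\label{clm2}
Along a subsequence, $u_n\to u$ strongly in $L^2(Q_1)$.
\end{claim}

Granting these claims, $u_n$ converges in $L^2(Q_1)$ to a positive constant. Then the measure of $Q_1\cap\{u_n<\bar u_n/2\}$ tends to zero. This contradiction proves the proposition.
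\end{proof}

\begin{proof}[Proof of Claim~\ref{clm1}]
By~\eqref{eq:inv}, for almost every $v\in Q_2+S^{-1}Q_2$ we have $u(v+a)=u(Sv+b)$ for all $a,b\in\Z^d$ such that both arguments lie in $Q_2$. Taking $v\in Q_2$ shows that $u|_{Q_2}$ is the restriction of a $\Z^d$-periodic function $U$. Taking $v\in S^{-1}Q_2$ shows that $U(v)=U(Sv)$ there. Apply this to the two matrices in (a), with $v=S^{-1}z$. We get $U(z)=U(\theta z)$ for almost every $z\in Q_1$. So for almost every $z\in(-1,0)^d$ and each basis vector $e_i$,
$$
U(\theta z+\theta e_i)=U(z+e_i)=U(z)=U(\theta z).
$$
The cube $(-\theta,0)^d$ covers $\R^d/\Z^d$. Hence $U$ is invariant under the dense group $\Z^d+\theta\Z^d$, and it is constant.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm2}]
Let $\mu$ be given by Theorem~\ref{thm:tartar} for $v_n=u_n-u$. Since $u\circ\tilde g_n\to u\circ g$ in $L^2$, \eqref{eq:inv} shows that~\eqref{eq:almost} also holds for $v_n$. Fix $g\in\cG_S$ and put $h_n=(w_g\circ g^{-1})^{1/2}v_n$. Then
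$$
\|h_n\circ\tilde g_n-w_g^{1/2}v_n\|_2\to0 .
$$
As $g$ is affine, $H_m(h\circ g)=|\det S|^{-1}H_{m\circ S^T}(h)$ for all $h$. Together with Lemma~\ref{lem:hodge} for $\phi_n=\tilde g_n\circ g^{-1}$, this gives
$$
H_m(w_g^{1/2}v_n)-|\det S|^{-1}H_{m\circ S^T}(h_n)\to0 .
$$
In the limit,
$$
\int w_g(x)\,m(\xi)\,d\mu=\int g_*w_g(x)\,m(S^T\xi)\,d\mu .
$$
Sum over $g\in\cG_S$ and use~\eqref{eq:balance}. We find that the projection of the finite measure $\psi\mu$ to $\mathbb P^{d-1}$ is invariant under $S^T$, for every $S\in\cS$. By (b) it is zero. Taking $m=1$ in Theorem~\ref{thm:tartar} gives $\int\psi v_n^2\to0$.
\end{proof}

For Proposition~\ref{pro:dim} we need a packing lemma. It is proved by counting pairs, as in Kaufman's proof of the projection theorem \cite{Ka}. The point is that the constant does not depend on the shape of the ellipsoid.

\begin{lemma}\label{lem:pack}
Given $d\ge2$ and $\rho>0$, there is $c>0$ with the following property. Let $Z\subset\R^d$ be a finite $s$-separated set, and let $\cE$ be an ellipsoid centered at $0$ with $|\cE|=|sB|$. Then some rotation $X$ with $\|X-I\|\le\rho$ satisfies $|Z+X\cE|\ge c\,s^d\,\#Z$.
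\end{lemma}

\begin{proof}
Choose $X\in\mathrm{SO}(d)$ according to Haar measure, and let $\pi(v)$ be the probability that $v\in2X\cE$. This is a non-increasing function of $|v|$ with integral $2^d|\cE|$. If $z\ne z'$ are in $Z$ and $|y-z'|<s/2$, then $\pi(z'-z)\le\pi((y-z)/2)$. The balls $z'+\frac s2B$ are disjoint, so
$$
\sum_{z'\ne z}\pi(z'-z)\le\frac{2^d}{|\cE|}\int\pi\Big(\frac{y-z}2\Big)dy=8^d .
$$
Let $\gamma>0$ be the probability that $\|X-I\|\le\rho$. For some such $X$, the number of pairs $(z,z')$ with $z'-z\in2X\cE$ is at most $\gamma^{-1}(1+8^d)\#Z$. Only for these pairs can $z+X\cE$ meet $z'+X\cE$. So the function $h=\sum_z1_{z+X\cE}$ satisfies $\int h=|\cE|\#Z$ and $\int h^2\le\gamma^{-1}(1+8^d)|\cE|\#Z$. We conclude from $|Z+X\cE|\ge(\int h)^2/\int h^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dim}]
Let $n(\delta)$ be the largest cardinality of a $\delta$-separated subset of $K\cap Q_1$, and put $W(\delta)=\delta^dn(\delta)$. By~\eqref{eq:cover}, $K\subset\bigcup_g\tilde g^{-1}(K\cap Q_1)$. So $n(\delta)\ge1$, and $K$ is covered by $\#\cG(\cS)\,n(\delta)$ balls of radius $2\Lambda\delta$. Hence, for $\delta\le1$,
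\begin{equation}\label{eq:compare}
|K+3\delta B|\le C_0W(\delta),\qquad W(\delta)\le C_0|Q_1\cap(K+\delta B)|,
\end{equation}
where $C_0$ depends only on $\cS$.

\begin{claim}\label{clm3}
There is $C_1$, depending only on $\cS$ and $\rho$, with the following property. Let $t\ge1$ and $\beta=|\det P|^{-t/d}$. If $\varepsilon$ and $\delta$ are small enough in terms of $t$, then $W(\beta\delta)\le C_1W(\delta)$.
\end{claim}

By (A1) we can fix $t$ with $\beta^{\alpha/2}\ge C_1$. For small $\varepsilon$ and $\delta_0$, the claim gives $W(\beta^{-j}\delta_0)\ge\beta^{-j\alpha/2}W(\delta_0)$ for all $j\ge0$. With~\eqref{eq:compare}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm3}]
Let $Z\subset K\cap Q_1$ be a $\beta\delta$-separated set with $n(\beta\delta)$ points. The ellipsoid $\cE=\delta P^{-t}B$ has the volume of $\beta\delta B$. Lemma~\ref{lem:pack} gives a rotation $X$ such that $E=Z+X\cE$ satisfies $|E|\ge c\,W(\beta\delta)$. For small $\delta$ we have $E\subset Q_{3/2}$, so $\psi\ge8^{-d}$ on $E$. Choose $S_1,\dots,S_t$ as in~\eqref{eq:track}. Their product $S=S_t\cdots S_1$ satisfies
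$$
S(X\cE)=\delta X_tB\subset2\delta B .
$$
To each word $h=g_t\circ\dots\circ g_1$ with $g_i\in\cG_{S_i}$ assign the weight
$$
w_h(x)=\psi(x)\,p_{g_1}(x)\,p_{g_2}(g_1(x))\cdots p_{g_t}(g_{t-1}\circ\dots\circ g_1(x)).
$$
Induction on~\eqref{eq:balance} gives $\sum_hw_h=\psi=\sum_hh_*w_h$. If $w_h(x)>0$, the whole itinerary of $x$ under $h$ lies in $Q_2$.

Let $\tilde h=\tilde g_t\circ\dots\circ\tilde g_1$. There are finitely many words of length $t$. So, if $\varepsilon$ and $\delta$ are small in terms of $t$, we have $\sum_h\tilde h_*w_h\le2$ and $\|D\tilde h-S\|_\infty\le\|P^{-t}\|^{-1}$, and every point within distance $\delta\|P^{-t}\|$ of $\{w_h>0\}$ has its itinerary under $\tilde h$ in $Q_3$.

Now let $x\in z+X\cE$, with $z\in Z$ and $w_h(x)>0$. Then $\tilde h(z)\in K$ and $|\tilde h(x)-\tilde h(z)|<2\delta+\delta$. Thus $\tilde h$ maps $E\cap\{w_h>0\}$ into $K+3\delta B$, and
$$
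8^{-d}c\,W(\beta\delta)\le\int_E\psi=\sum_h\int_Ew_h
\le\int_{K+3\delta B}\sum_h\tilde h_*w_h\le2C_0W(\delta). \qedhere
$$
\end{proof}

\section{Approximation by robust IFSs: Proof of Theorem~\ref{thmA}}\label{s:3}

We first place the blender of Section~\ref{s:2} near an arbitrary diffeomorphism, and then connect it with the rest of the manifold. In this section $C$ denotes constants depending only on $M$. We start by closing an orbit. Since the closing map may be used as a separate generator, no closing lemma is needed.

\begin{lemma}\label{lem:close}
Let $\cU$ be an open neighborhood of $f\in\Diff^r(M)$. There are $f'\in\cU$, $n\ge1$ and distinct points $x_j=f^j(x_0)$, $0\le j<n$, such that $f'(x_{n-1})=x_0$ and $A=D(f'\circ f^{n-1})(x_0)$ is hyperbolic with $|\det A|<1$.
\end{lemma}

\begin{proof}
By compactness there is $\zeta>0$ such that, whenever $\dist(x,y)<\zeta$, some smooth diffeomorphism $\phi$ satisfies $\phi\circ f\in\cU$, $\phi(y)=x$ and $J\phi(y)<(1+\zeta)^{-1}$. To see this, move $y$ to $x$ and compose with a local contraction at $x$ of a fixed small size. So it suffices to find $x$ and $n$ such that $x,\dots,f^{n-1}(x)$ are distinct and
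$$
\dist(f^n(x),x)<\zeta,\qquad Jf^n(x)\le1+\zeta .
$$
We then take $f'=\phi\circ f$, and make $A$ hyperbolic by a further small homothety at $x$.

Suppose that there are no such $x$ and $n$. Then $Jf^t(x)\to\infty$ for every periodic point $x$. Let $x$ be non-periodic, and partition $M$ into $\ell$ cells of diameter less than $\zeta$. Any segment of the orbit of $x$ with both ends in the same cell has Jacobian greater than $1+\zeta$. An arbitrary segment splits into such returning segments and at most $\ell$ single steps: go to the last visit to the current cell, take one step, and repeat. So its Jacobian is at least $L(f)^{-d\ell}$. Since some cell is visited infinitely often, $Jf^t(x)\to\infty$ here too. By Fatou's lemma, this contradicts $\int Jf^t\,d\vol=\vol(M)$.
\end{proof}

\begin{proposition}\label{pro:local}
Every neighborhood $\cU$ of $f\in\Diff^r(M)$ contains a tuple $\Psi_0$ of at most $C\,L(f)^C$ maps with the following property. There is a non-empty open set $V\subset M$ such that, for any IFS whose generators include a tuple $C^1$-close enough to $\Psi_0$:
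\begin{itemize}
\item[(i)] a closed forward invariant set which meets $V$ contains $V$;
\item[(ii)] if $d\ge2$, a forward invariant Borel set has zero or full measure in $V$;
\item[(iii)] if the IFS is minimal, its hyperbolic periodic points are dense in $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $L=L(f)$. We may assume that $\cU$ is open and that $L(\cdot)\le2L$ on $\cU$. Apply Lemma~\ref{lem:close} and identify $T_{x_0}M$ isometrically with $\R^d$. Put
$$
P=A^3,\qquad q=\lceil12d(2L)^6\rceil .
$$
Then (A1) holds and $\|P^{\pm1}\|\le(2L)^{3n}$. We have no control of the period $n$. To keep the number of generators bounded, we write the parameters of the blender in base $q$ and feed in one digit at each point $x_j$. By a \emph{digit} we mean a vector or a matrix with integer entries in $[-q,q]$.

For a small irrational $\rho>0$, let $\cD$ be the set of products
\begin{equation}\label{eq:D}
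D=(I+\rho q^{-n}Z_{n-1})\cdots(I+\rho q^{-1}Z_0),
\end{equation}
where the $Z_j$ are digit matrices. Then (A2) holds with $\tau=\rho/q$. To check (A3), let $X=I+\rho Y$ with $\|Y\|\le1$. Expanding the entries of $-Y$ in base $q$, we find digits with $\|Y+\sum_jq^{-j-1}Z_j\|\le dq^{-n}$. For the corresponding $D$ and small $\rho$,
$$
\|PDXP^{-1}-I\|\le(2L)^{6n}\big(\rho dq^{-n}+O(\rho^2)\big)\le\rho/12+O(\rho^2)\le\rho .
$$
So $\cS=P\cD$ is admissible. For small $\rho$ we also have $6d\Lambda\le12d(2L)^{3n}\le q^n$.

We now realize $\cG(\cS)$. Around $x_j$ use the chart $c_j=\exp_{x_j}\circ Df^j(x_0)$. In these charts the derivative of $f$ at $x_j$ is $I$ for $j<n-1$, and that of $f'$ at $x_{n-1}$ is $A$. Let $\eta>0$. For each digit vector $z$ and digit matrix $Z$, take smooth diffeomorphisms $\phi_z^-$, $\phi_Z$, $\phi_z^+$ of $M$ which near each $x_j$ are given in the chart $c_j$ by
$$
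\phi^-_z(x)=x-\eta q^jz,\qquad
\phi_Z(x)=A(I+\rho q^{-j-1}Z)A^{-1}x,\qquad
\phi^+_z(x)=x+\eta q^jA^{-1}z .
$$
We glue these maps to the identity with fixed bump functions having disjoint supports. They then tend to the identity in the $C^\infty$-topology as $\rho,\eta\to0$. Let $\Psi_0$ consist of the maps $f\circ\phi$ and $f'\circ\phi$, with $\phi$ any of the above. It has at most $6(2q+1)^{d^2}$ entries, and they lie in $\cU$ when $\rho$ and $\eta$ are small. Fix $\rho$.

Follow the cycle $x_0,\dots,x_{n-1}$ once, using $f$ at the first $n-1$ steps and $f'$ at the last. Use diffeomorphisms $\phi$ of a single type, with a free choice of digit at each step. Read the resulting map in the rescaled chart $c(x)=c_0(\eta x)$. As $\eta\to0$ it converges, in the $C^1$-topology on bounded sets, to
$$
x\mapsto A(x-a),\qquad x\mapsto A^2DA^{-1}x,\qquad\text{or}\qquad x\mapsto Ax+b,
$$
according to the type. Here $D$ is any product~\eqref{eq:D}. The vectors $a$ and $b$ have the form $\sum_jq^jz_j$, so they can be any integer vectors with entries in $[-q^n,q^n]$. Composing three turns in this order gives $x\mapsto PD(x-a)+b$. Thus every element of $\cG(\cS)$ is obtained.

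Take $R\ge4$, to be specified below, and then fix a small $\eta$. For any tuple $C^1$-close to $\Psi_0$, the words just described are as $C^1$-close to $\cG(\cS)$ on $Q_{R+1}$ as we wish. After a cut-off, they agree on $Q_R$ with an $\varepsilon$-perturbation to which Theorem~\ref{thm:blender} applies. If $K\subset M$ is forward invariant, then $c^{-1}(K)\cap Q_4$ is invariant. This proves (i) and (ii) with $V=c(Q_1)$.

It remains to prove (iii). Let $E^s\oplus E^u$ be the splitting of $P$. Take adapted norms on the two factors, the maximum norm $|\cdot|'$ on the sum, and the cone $\cC=\{|v^s|'\le|v^u|'\}$. We may assume that $\rho$ was chosen so that $XE^u$ lies strictly inside $\cC$ whenever $\|X-I\|\le\rho$. Choose $R_0$, and then $R$, with $Q_1\subset\{|x|'<R_0\}$ and $\{|x|'\le5R_0\}\subset Q_R$. Let $g_0$ be the element of the IFS which realizes $x\mapsto Px$, and let $p$ be its hyperbolic fixed point near $x_0$.

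\begin{claim}\label{clm4}
If $\varepsilon$ is small, every $C^1$ disc of dimension $\dim E^u$ centered in $V$ has an image under the IFS which meets $W^s(p,g_0)$ transversally.
\end{claim}

Suppose that the IFS is minimal, and let $O\subset M$ be non-empty and open. There is $h$ in the IFS with $h(p)\in O$. Take a small neighborhood $\Sigma$ of $p$ in $W^u(p,g_0)$ with $h(\Sigma)\subset O$. By minimality and the claim, there is $h'$ in the IFS such that $h'\circ h(\Sigma)$ meets $W^s(p,g_0)$ transversally, at the image of some $x\in\Sigma$. By the inclination lemma, as in the Birkhoff--Smale theorem, $g_0^j\circ h'\circ h$ has for large $j$ a hyperbolic fixed point $y_j$, and $y_j\to x$. Then $h(y_j)$ is a hyperbolic fixed point of $h\circ g_0^j\circ h'$, and it lies in $O$ for large $j$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm4}]
Given a subspace $F$ of dimension $\dim E^u$, choose $X$ with $\|X-I\|\le\rho$ and $X^{-1}F$ transverse to $E^s$. Then $P^tX^{-1}F\to E^u$. By~\eqref{eq:track}, some product of elements of $\cS$ sends $F$ strictly inside $\cC$. As the Grassmannian is compact, finitely many products serve for all $F$, and they still do after a small perturbation. By~\eqref{eq:cover} we can follow any such product while keeping the center of the disc in $Q_1$. So, after shrinking it, we may assume that the disc is tangent to $\cC$.

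Now apply maps $\tilde g$ with $g\in\cG_P$, again keeping the center in $Q_1$. They preserve $\cC$ and expand its vectors uniformly. We truncate the disc at each step so that it is a $1$-Lipschitz graph over a ball of $E^u$ of radius at most $3R_0$, centered at the projection of its center. It then stays in $\{|x|'\le4R_0\}$, and after finitely many steps the radius equals $3R_0$. This graph crosses transversally the stable manifold of $p$, which is $C^1$-close to $E^s$ in $\{|x|'\le5R_0\}$.
\end{proof}

The set $V$ may be very small. The next lemma reaches it with a number of maps that does not depend on its size.

\begin{lemma}\label{lem:reach}
Suppose that $\Phi$ has no trapping region, and let $V\subset M$ be non-empty and open. In arbitrary $C^r$-neighborhoods of $f_1,\dots,f_k$ one can choose at most $C\,L(\Phi)^C$ maps each, so that every orbit of the IFS they generate meets $V$.
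\end{lemma}

\begin{proof}
Fix smooth vector fields $Y_1,\dots,Y_e$ which span every tangent space. For $v\in\R^e$, let $\phi_v$ be the time-one map of $\sum v_iY_i$. By compactness and the implicit function theorem, there is $C_2=C_2(M)$ with two properties. First, $\dist(\phi_v(x),\phi_{v'}(x))\le C_2|v-v'|_\infty$ for small $v,v'$. Second, any two close points $x,y$ satisfy $y=\phi_v(x)$ for some $v$ with $|v|_\infty\le C_2\dist(x,y)$. For $L=L(\Phi)$ and small $s>0$, put
$$
\Gamma=\{v\in(s/C_2)\Z^e:\ |v|_\infty\le C_2(L+1)s\}.
$$
Then $\#\Gamma\le CL^C$. Rounding coordinates towards zero shows that
\begin{equation}\label{eq:round}
\dist(x,y)\le(L+1)s\ \Longrightarrow\ \dist(\phi_v(x),y)\le s\ \text{ for some }v\in\Gamma .
\end{equation}
We use the maps $\phi_v\circ f_i$ with $v\in\Gamma$. We take $s$ so small that they lie in the given neighborhoods and that $V$ contains a ball of radius $2s$.

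Fix $x\in M$. Consider the sequences $x=y_0,y_1,\dots,y_t$, $t\ge1$, such that $\dist(f_{i_j}(y_j),y_{j+1})<s$ for some indices $i_j$. Their endpoints form a non-empty open set $T$ with $f_i(\overline T)\subset T$ for all $i$. So $T=M$, and one such sequence ends at the center of the ball. If $\dist(x',y_j)\le s$, then $\dist(f_{i_j}(x'),y_{j+1})\le(L+1)s$. By~\eqref{eq:round} and induction, a true orbit of $x$ follows the sequence within distance $s$. It ends in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $T$ is a trapping region for $\Phi^{-1}=(f_1^{-1},\dots,f_k^{-1})$, then $M\setminus\overline T$ is one for $\Phi$. So $\Phi^{-1}$ has no trapping region either.

Apply Proposition~\ref{pro:local} to $f_1$, obtaining $\Psi_0$ and $V$. Add to $\Psi_0$ the maps given by Lemma~\ref{lem:reach} for $\Phi$ and $V$, and the inverses of those given for $\Phi^{-1}$ and $V$. By compactness, the resulting IFS has a finite subset $\mathcal H$ such that
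$$
M=\bigcup_{h\in\mathcal H}h^{-1}(V)=\bigcup_{h\in\mathcal H}h(V).
$$
Both coverings persist under small perturbations of the generators.

Consider a $C^1$-small perturbation, and a non-empty closed forward invariant set. By the first covering it meets $V$. By Proposition~\ref{pro:local} it contains $V$, and by the second covering it equals $M$. So the perturbed IFS is minimal, and therefore its hyperbolic periodic points are dense. In the same way, if $d\ge2$, a forward invariant Borel set of positive volume has positive measure in $V$, then full measure in $V$, and then full measure in $M$.

Finally, carry out the whole construction for $\Phi^{-1}$ and add the inverses of the maps obtained. This gives robust backward minimality, and the other conclusions survive the addition of generators. We have used at most $C\,L(\Phi)^C$ maps near each $f_i$. We complete each list to length $N$ with copies of $f_i$.
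\end{proof}

\begin{remark}
If $\Phi$ is forward and backward minimal, its own semigroup provides the two coverings. In that case one may keep $f_1,\dots,f_k$ unchanged and add maps near a single generator.
\end{remark}

\section{The number of generators: Proof of Theorem~\ref{thmB}}\label{s:4}

Let $f$ be a $C^\infty$ diffeomorphism of $\mathbb T^2$ which is $C^1$-close to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with $f(0)=0$ and $Jf(0)\neq1$. It is a mixing Anosov diffeomorphism, so no power $f^n$ has a trapping region. There is a narrow constant cone $\cC$ which $Df$ maps strictly into itself and expands by a factor of at least $2$. Consider the H\"older functions
$$
\varphi^u=-\log\|Df|_{E^u}\|,\qquad\varphi^s=\log\|Df|_{E^s}\|,\qquad\varphi=\tfrac12(\varphi^u+\varphi^s),
$$
and write $\varphi_n=\sum_{j<n}\varphi\circ f^j$.

We use the following facts from \cite[Chapter 4]{Bo}. The functions $\varphi^u$ and $\varphi^s$ have topological pressure zero. Every H\"older function has a unique equilibrium state, and two such functions share it only if their difference is cohomologous to a constant. Suppose that $\varphi$ had non-negative pressure. By the variational principle, its equilibrium state would be that of both $\varphi^u$ and $\varphi^s$. Having equal pressures, these two functions would be cohomologous. But $\varphi^s(0)-\varphi^u(0)=\log Jf(0)\ne0$. So the pressure of $\varphi$ is less than $-2\sigma$ for some $\sigma>0$.

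Fix a small $\ell>0$. Call a $C^1$ curve \emph{short} if it is tangent to $\cC$ and its length lies in $[\ell,2\ell]$. For a diffeomorphism $h$, let $\mathcal I(h)$ be the supremum of $\int_\gamma(Jh)^{1/2}$ over short curves $\gamma$.

\begin{lemma}\label{lem:diss}
There is $C_3$ such that, for every $n\geq1$, every $g$ sufficiently $C^1$-close to $f^n$ and every $h\in\Diff^1(\mathbb T^2)$,
$$
\mathcal I(h\circ g)\le C_3e^{-2\sigma n}\,\mathcal I(h).
$$
\end{lemma}

\begin{proof}
Cut a short curve $\gamma$ into arcs $\gamma_i$ whose images under $g$ are short. Let $\lambda_g$ be the expansion of $g$ along $\gamma$. Changing variables,
$$
\int_\gamma J(h\circ g)^{1/2}\le\mathcal I(h)\sum_i\sup_{\gamma_i}\frac{(Jg)^{1/2}}{\lambda_g}.
$$
For $g$ close to $f^n$, the ratios $Jg/Jf^n$ and $\lambda_g/\lambda_{f^n}$ lie in $[1/2,2]$. So $(Jg)^{1/2}/\lambda_g=O(e^{\varphi_n})$, with a constant independent of $n$, and the length of $f^n(\gamma_i)$ lies in $[\ell/2,4\ell]$. It follows that $f^j(\gamma_i)$ has length at most $4\ell\,2^{j-n}$ for $j\le n$. Hence the oscillation of $\varphi_n$ on $\gamma_i$ is uniformly bounded.

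Let $z_i$ be the initial point of $\gamma_i$. The arc of $\gamma$ between two of these points has length at most $2\ell$, and its image under $f^n$ has length at least $\ell/2$. At the first time when the length is at least $\ell/2$, it is at most $2\ell L(f)$. Since $\ell$ is small and $\cC$ is narrow, the endpoints are then more than $\ell/4$ apart. So the points $z_i$ are $(n+1,\ell/4)$-separated, and the definition of pressure gives $\sum_ie^{\varphi_n(z_i)}=O(e^{-2\sigma n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $c=\sigma/\log L(f)$, so that $N\le L(f^n)^c$ implies $N\le e^{\sigma n}$. Take $n$ with $C_3e^{-\sigma n}<1$, and let $g_1,\dots,g_N$ be $C^1$-close to $f^n$. By Lemma~\ref{lem:diss}, each word $h$ of length $t\ge 0$ in these maps has $\mathcal I(h)\le2\ell(C_3e^{-2\sigma n})^t$. Averaging over the translates of a straight short segment gives $\int(Jh)^{1/2}\,d\vol\le2(C_3e^{-2\sigma n})^t$. Summing over all words,
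$$
\int\sum_h(Jh)^{1/2}\,d\vol\le2\sum_{t\ge0}(C_3e^{-\sigma n})^t<\infty .
$$
Hence $\sum_hJh$ is finite almost everywhere, and it is bounded by some $C_4$ on a set of positive volume. Choose a Borel subset $E$ of this set with $0<\vol(E)<\vol(\mathbb T^2)/C_4$. The set $\bigcup_hh(E)$ is forward invariant, and its volume lies between $\vol(E)$ and $C_4\vol(E)$. So the IFS is not ergodic.
\end{proof}

\end{document}
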